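\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sphere}{\widehat{\mathbb{C}}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\QNil}{QuasiNil}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Distance to the Nilpotent Operators]{The Distance to the Nilpotent Operators in Purely Infinite C$^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will compute the exact distance from an arbitrary element of a simple, purely infinite C$^*$-algebra to the nilpotent operators. In particular, the Apostol--Foia\c{s}--Voiculescu description of the closure of the nilpotent operators extends to all such algebras, which removes the normality hypothesis from a theorem of Skoufranis. The distance to the algebraic operators will also be computed. Conversely, a unital, infinite dimensional, exact C$^*$-algebra in which the distance formula holds must be simple and purely infinite.
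\end{abstract}

\maketitle

\section{Introduction}

Halmos asked in Problem 7 of \cite{Hal} whether each quasinilpotent operator on Hilbert space can be approximated in norm by nilpotent operators. Apostol and Voiculescu \cite{AV} showed that it can. The whole closure of the nilpotent operators was then found by Apostol, Foia\c{s}, and Voiculescu \cite{AFV}, and that of the algebraic operators by Voiculescu \cite{Vo}. Modulo the compact operators, the first of these descriptions reads as follows.

\begin{thm}[see Theorem 5.34 in \cite{He1}]
\label{calkin}
The image of an operator $T$ in the Calkin algebra is a limit of nilpotent elements exactly when its spectrum is a connected set containing $0$ and every semi-Fredholm translate $\lambda-T$ has index zero.
\end{thm}

The Calkin algebra is unital, simple, and purely infinite. For a general C$^*$-algebra $\fA$ of this kind, Skoufranis identified the \emph{normal} limits of nilpotent operators. The index condition is now expressed through the component $\fA_0^{-1}$ of the identity in the invertible group.

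\begin{thm}[Theorem 2.8 in \cite{Sk1}]
\label{normal}
For a normal element $N$ of a unital, simple, purely infinite C$^*$-algebra $\fA$, each of the following conditions implies the others:
\begin{enumerate}
\item $N$ is a limit of nilpotent elements of $\fA$.
\item $N$ is a limit of quasinilpotent elements of $\fA$.
\item $\sigma(N)$ is a connected set containing $0$, and $\lambda-N\in\fA_0^{-1}$ whenever $\lambda\notin\sigma(N)$.
\end{enumerate}
\end{thm}

A second proof appears in \cite{Sk2}, and normal elements of von Neumann algebras are treated in \cite{Sk3}. These arguments depend on normality, while the proof of Theorem \ref{calkin} passes through Hilbert space and uses finite rank operators and infinite direct sums. We know of no earlier description of the non-normal limits of nilpotent operators in a Cuntz algebra or a type III factor.

In this paper we will give such a description, and the exact distance to the nilpotent operators, in every simple, purely infinite C$^*$-algebra. For an element $X$ of a unital C$^*$-algebra $\fA$, put
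\[
m(X):=\min\sigma(|X|),\qquad \mu(X):=\max\{m(X),m(X^*)\}.
\]
For $T\in\fA$ and $\gamma>0$, let
\[
\sigma_\gamma(T):=\sigma(T)\cup\left\{\lambda\notin\sigma(T)\mid \|(\lambda-T)^{-1}\|\geq 1/\gamma\right\}
\]
be the $\gamma$-pseudospectrum. Given a non-empty set $\Sigma\subseteq\bC$, define
\begin{align*}
\alpha(T)&:=\sup\{\mu(\lambda-T)\mid \lambda\in\bC,\ \lambda-T\notin\fA_0^{-1}\},\\
\beta_\Sigma(T)&:=\inf\{\gamma>0\mid\text{every component of $\sigma_\gamma(T)$ meets $\Sigma$}\},\\
\kappa_\Sigma(T)&:=\max\{\alpha(T),\beta_\Sigma(T)\}.
\end{align*}
We omit the subscript when $\Sigma=\{0\}$. Thus $\beta(T)$ is the infimum of those $\gamma$ for which $\sigma_\gamma(T)$ is connected and contains $0$. Our main result, Theorem \ref{main}, shows that
\begin{equation}
\label{formula}
\dist(T,\Nil(\fA))=\max\{\alpha(T),\beta(T)\}
\end{equation}
for every element $T$ of a simple, purely infinite C$^*$-algebra $\fA$. More generally, $\kappa_\Sigma(T)$ is the distance to the algebraic operators with spectrum in $\Sigma$. The algebra need not be separable, nuclear, or unital. Theorems \ref{calkin} and \ref{normal} are instances of the case where \eqref{formula} vanishes (see Corollary \ref{closure}).

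Distance formulas of this type are classical for Hilbert space operators and the Calkin algebra (see \cite{He2} and Chapter 12 of \cite{AFHV}). The quantities above are modelled on them, and we claim nothing new for the Calkin algebra.

Section \ref{sec:lower} will show that $\kappa_\Sigma$ is a lower bound for the distance in any unital C$^*$-algebra.

Section \ref{sec:rational} will develop our replacement for the Hilbert space methods. We approximate the function $\lambda\mapsto\lambda-S$, away from the spectrum of $S$, by a rational function with a rational inverse. This function is then exhibited as a Schur complement for a small perturbation of $S\oplus D$, where $D$ is a diagonal scalar matrix. The perturbed operator has rational resolvent and so is algebraic.

Section \ref{sec:pi} will prove the main result. The required summand $D$ is produced by a perturbation followed by a similarity, and Theorem \ref{normal} is used at the last step.

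Section \ref{sec:converse} will prove a converse. If a unital, infinite dimensional C$^*$-algebra is exact or is not stably finite, then \eqref{formula} holds for all of its elements only if it is simple and purely infinite.

\begin{nota}
A scalar stands for the corresponding multiple of the unit of the algebra or corner under discussion. We will also write:
\begin{itemize}
\item $\Nil(\fA)$, $\QNil(\fA)$ - the nilpotent and the quasinilpotent elements.
\item $\Alg_\Sigma(\fA)$ - the elements annihilated by a non-zero polynomial whose roots lie in $\Sigma$. This set is invariant under similarity, and $\Alg_{\{0\}}(\fA)=\Nil(\fA)$. The elements of $\Alg_{\bC}(\fA)$ are called algebraic.
\item $\fA^{-1}$ - the invertible group.
\item $\cM_n(\fA)$, $\cM_{k,n}(\fA)$ - the $n\times n$ and the $k\times n$ matrices over $\fA$.
\item $\sphere$ - the Riemann sphere.
\end{itemize}
If $\fA$ has no unit, then spectra, $\alpha$, and $\beta_\Sigma$ are computed in its unitization.
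\end{nota}

\section{Lower Bounds in Unital C$^*$-Algebras}
\label{sec:lower}

In this section $\fA$ is any unital C$^*$-algebra, and the arguments are the usual semicontinuity arguments (compare Chapter 1 of \cite{He1}). The functions $m$ and $\mu$ are $1$-Lipschitz, and $\mu(X)>0$ exactly when $X$ is left or right invertible. If $X$ is invertible, then $m(X)=m(X^*)=\|X^{-1}\|^{-1}$. Hence
\[
\sigma_\gamma(T)=\{\lambda\mid \min\{m(\lambda-T),m((\lambda-T)^*)\}\leq\gamma\}.
\]
This set is compact, and $\sigma_\gamma(S)\subseteq\sigma_{\gamma+\|T-S\|}(T)$.

\begin{lem}
\label{components}
If $\|T-S\|<\gamma$, then every component of $\sigma_\gamma(T)$ meets $\sigma(S)$.
\end{lem}

\begin{proof}
Every operator on the segment from $S$ to $T$ has spectrum in $\sigma_\gamma(T)$. If some component misses $\sigma(S)$, then by compactness so does a non-empty, relatively clopen subset $C$ of $\sigma_\gamma(T)$. Choose a bounded, smoothly bounded open set $U$ with $U\cap\sigma_\gamma(T)=C$ and $\partial U\cap\sigma_\gamma(T)=\emptyset$. The Riesz idempotent for $U$ varies continuously along the segment and is zero at $S$, so it is zero at $T$. Thus $(\lambda-T)^{-1}$ is holomorphic near $\overline U$. Its norm is less than $1/\gamma$ on $\partial U$, and hence on $U$. This contradicts $C\neq\emptyset$.
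\end{proof}

\begin{lem}
\label{lower}
Let $\Sigma\subseteq\bC$ be non-empty and let $S,T\in\fA$.
\begin{enumerate}
\item If $\gamma>\beta_\Sigma(T)$, then every component of $\sigma_\gamma(T)$ meets $\Sigma$.
\item $\kappa_\Sigma(T)\leq\kappa_\Sigma(S)+\|T-S\|$.
\item If $\sigma(S)$ is a finite subset of $\Sigma$, then $\kappa_\Sigma(T)\leq\|T-S\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d:=\|T-S\|$. Suppose that every component of $\sigma_\gamma(S)$ meets $\Sigma$, and let $\gamma'\geq\gamma+d$. By Lemma \ref{components}, each component of $\sigma_{\gamma'}(T)$ meets $\sigma(S)$. It therefore contains a component of $\sigma_\gamma(S)$, and so meets $\Sigma$. This gives $\beta_\Sigma(T)\leq\beta_\Sigma(S)+d$, and the case $S=T$ gives (1).

Suppose $\mu(\lambda-T)>\alpha(S)+d$. Then $\mu(\lambda-S)>\alpha(S)$, so $\lambda-S\in\fA_0^{-1}$. Moreover, the segment from $\lambda-S$ to $\lambda-T$ consists of one-sided invertible elements. Among these the invertible elements are relatively open and closed, so $\lambda-T\in\fA_0^{-1}$. Thus $\alpha(T)\leq\alpha(S)+d$, which proves (2).

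Let $\sigma(S)$ be a finite subset of $\Sigma$. The resolvent set is connected, so $\lambda-S\in\fA_0^{-1}$ for $\lambda\notin\sigma(S)$. For $\lambda\in\sigma(S)$, the element $\lambda-S$ is a non-invertible limit of invertible elements, so $\mu(\lambda-S)=0$. Hence $\alpha(S)=0$. Lemma \ref{components} gives $\beta_\Sigma(S)=0$, and (3) follows from (2).
\end{proof}

\section{Rational Functions and Algebraic Operators}
\label{sec:rational}

In this section we will show that an operator with no index obstruction is nearly algebraic once a suitable diagonal matrix has been added to it (Proposition \ref{stable}). Throughout, $\fB$ is a unital C$^*$-algebra. We write $\fB(\lambda)$ for the algebraic tensor product $\fB\otimes\bC(\lambda)$, that is, the algebra of $\fB$-valued rational functions with scalar denominators.

We begin with a multiplicative Runge theorem. Proving such theorems through products of exponentials is a standard method (see \cite{GL}). Here we use exponentials of nilpotent elements, which keeps both the approximant and its inverse rational.

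\begin{lem}
\label{runge}
Suppose that $\Nil(\fB)$ has dense linear span in $\fB$. Let $S\in\fB$, and let $L\subseteq\bC$ be a compact set with finitely many components such that $\lambda-S\in\fB_0^{-1}$ for all $\lambda\notin L$. Let $\Omega$ be a bounded open set containing $L$, let $\Pi$ be a dense subset of $\Omega$, and let $\delta>0$. Then there is an $R\in\fB(\lambda)$ such that
\begin{enumerate}
\item all poles of $R$ in $\sphere$ lie in $\Pi$,
\item $\|R(\lambda)\|\leq\delta$ for all $\lambda\in\sphere\setminus\Omega$, and
\item $\lambda-S-R(\lambda)$ is invertible in $\fB(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K:=\sphere\setminus\Omega$, let $\mathcal R$ be the algebra of scalar rational functions whose poles in $\sphere$ lie in $\Pi$, and let $\mathcal F$ be the closure of $\fB\otimes\mathcal R$ in $C(K,\fB)$. Runge's theorem holds for Banach space valued functions with the usual proof. Hence the Banach algebra $\mathcal F$ contains every $\fB$-valued function holomorphic near $K$.

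Let $\Gamma$ be the group generated by the functions $\exp(r(\lambda)X)$ with $r\in\mathcal R$ and $X\in\Nil(\fB)$. These exponential series terminate, so $\Gamma\subseteq\fB\otimes\mathcal R$. By the Lie product formula,
\[
\{h\in\mathcal F\mid \exp(th)\in\overline\Gamma\text{ for all }t\in\bC\}
\]
is a closed linear subspace. It contains each $rX$ as above, so it equals $\mathcal F$. As $\mathcal F_0^{-1}$ is generated by exponentials, we obtain $\mathcal F_0^{-1}\subseteq\overline\Gamma$.

Let $L_1,\ldots,L_p$ be the components of $L$, choose $c_i\in L_i$, and let $e_i$ be the (possibly zero) Riesz idempotent of $S$ for $L_i$. Put
\[
S_0:=\sum_{i=1}^p c_ie_i,\qquad f_i(\lambda):=1-e_i+\frac{(\lambda-S)e_i}{\lambda-c_i}.
\]
The function $f_i$ is holomorphic with invertible values on $\sphere\setminus L_i$, and $f_i(\infty)=1$. Also
\[
f:=f_1\cdots f_p=(\lambda-S_0)^{-1}(\lambda-S)
\]
takes values in $\fB_0^{-1}$ off $L$, since $S_0$ has finite spectrum.

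We claim that each $f_i$ takes values in $\fB_0^{-1}$. Let $U$ be a connected open neighbourhood of $L_i$ that misses the other components of $L$. For $j\neq i$, the class of $f_j(\lambda)$ in $\fB^{-1}/\fB_0^{-1}$ is constant on $U$. Hence the class of $f_i(\lambda)$ is constant on $U\setminus L_i$. Every component of $\sphere\setminus L_i$ meets $U$, and $f_i(\infty)=1$, so the claim follows.

Since $L_i$ is connected, each component of $\sphere\setminus L_i$ is conformally a disk or the plane. Scaling in these coordinates gives a continuous family $(\varphi_t)_{0\leq t\leq1}$ of holomorphic self-maps of $\sphere\setminus L_i$, with $\varphi_1$ the identity and $\varphi_0$ locally constant. Then $f_i\circ\varphi_t$ is a path in $\mathcal F^{-1}$ joining $f_i$ to a locally constant function with values in $\fB_0^{-1}$. As $K$ meets only finitely many components of $\sphere\setminus L_i$, we get $f_i\in\mathcal F_0^{-1}$. Therefore $f\in\overline\Gamma$.

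Choose $g\in\Gamma$ close to $f$ on $K$. The constant $g(\infty)$ belongs to $\Gamma$ and is close to $1$, so after replacing $g$ by $g(\infty)^{-1}g$ we may assume $g(\infty)=1$. Define
\[
R(\lambda):=\lambda-S-(\lambda-S_0)g(\lambda)=(\lambda-S_0)(f(\lambda)-g(\lambda)).
\]
The first expression gives (3) and shows that the finite poles of $R$ lie in $\Pi$. The second shows that $R$ is finite at $\infty$, and that $\|R\|\leq\delta$ on $\partial\Omega$ if $g$ is close enough to $f$. The maximum principle then gives (2).
\end{proof}

The function $R$ may be very large inside $\Omega$, and its individual principal parts need not be small anywhere near $\Omega$. The next lemma nevertheless splits it into pieces, each of which is small outside a small disk.

\begin{lem}
\label{localize}
Let $\Delta_1,\ldots,\Delta_n$ be distinct closed squares of a grid of mesh $\rho$, with centres $\zeta_1,\ldots,\zeta_n$. Let $R\in\fB(\lambda)$ vanish at $\infty$ and have all its poles in the interiors of these squares. Suppose $\delta>0$ and $\|R\|\leq\delta$ on the boundary of $\bigcup_k\Delta_k$. Then $R=\sum_{k=1}^nR_k$, where $R_k\in\fB(\lambda)$ vanishes at $\infty$, has all its poles in $\{|\lambda-\zeta_k|<2\rho\}$, and satisfies $\|R_k(\lambda)\|\leq\delta$ for $|\lambda-\zeta_k|\geq2\rho$.
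\end{lem}

\begin{proof}
For an oriented edge $s$ of one of the squares, put
\[
g_s(\lambda):=\frac1{2\pi\mathrm i}\int_s\frac{R(w)}{\lambda-w}\,dw\qquad(\lambda\notin s).
\]
Let $R_k^0$ be the sum of the principal parts of $R$ at its poles in $\Delta_k$. Then $R=\sum_kR_k^0$. By the residue theorem, $R_k^0=\sum_{s\subseteq\partial\Delta_k}g_s$ outside $\Delta_k$, where the four edges are positively oriented.

Suppose that $s$ is shared by two of the squares, and let $a$ be its midpoint. The expansion of $g_s$ in negative powers of $\lambda-a$ converges uniformly for $|\lambda-a|\geq\rho$. Choose a partial sum $h_s$ with $\|g_s-h_s\|\leq\delta/4$ on that set, and use $-h_s$ for the opposite orientation.

If $s$ belongs to only one of the squares, put $h_s:=0$. In this case $\|R\|\leq\delta$ on $s$, so $\|g_s(\lambda)\|\leq\delta/(2\pi)$ whenever $\dist(\lambda,s)\geq\rho$.

Now set $R_k:=R_k^0-\sum_{s\subseteq\partial\Delta_k}h_s$. The terms $h_s$ cancel in pairs, so $\sum_kR_k=R$. The poles of $R_k$ lie in $\Delta_k$. For $|\lambda-\zeta_k|\geq2\rho$, the value $R_k(\lambda)$ is a sum of four terms $g_s(\lambda)-h_s(\lambda)$, each of norm at most $\delta/4$.
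\end{proof}

The following is the backward shift realization from linear systems theory (see \cite{BGK} for realizations in general). We include the proof because the norm estimates are needed.

\begin{lem}
\label{realize}
Let $R\in\fB(\lambda)$ vanish at $\infty$, have all its poles in $\{|\lambda-\zeta|<\rho\}$, and satisfy $\|R\|\leq\delta$ on $\{|\lambda-\zeta|=\rho\}$, where $\delta>0$. Then there are $d\geq1$, $Q\in\cM_d(\bC)$, $b\in\cM_{1,d}(\fB)$, and $c\in\cM_{d,1}(\fB)$ such that
\[
R(\lambda)=b(\lambda-Q)^{-1}c,\qquad\|Q-\zeta\|\leq\rho,\qquad\|b\|,\|c\|\leq\sqrt{\rho\delta}.
\]
\end{lem}

\begin{proof}
An affine change of variable reduces us to $\zeta=0$ and $\rho=1$. Let $q$ be a scalar denominator for $R$ of degree $d\geq1$ with all its zeros in the open unit disk. Give $\mathcal H:=\{p/q\mid p\in\bC[\lambda],\ \deg p<d\}$ the inner product of $L^2$ of the unit circle with normalized measure. Thus $f=\sum_{j\geq0}a_j\lambda^{-j-1}\in\mathcal H$ has $\|f\|^2=\sum_j|a_j|^2$. The formulas $\ell(f):=a_0$ and $Qf:=\lambda f-a_0$ define contractions $\ell:\mathcal H\to\bC$ and $Q:\mathcal H\to\mathcal H$. Since $a_j=\ell(Q^jf)$, we have $f(w)=\ell((w-Q)^{-1}f)$ for $|w|>1$.

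Use an orthonormal basis $f_1,\ldots,f_d$ to regard $\ell$ and $Q$ as matrices, and write $R=\sum_if_ic_i$ with $c_i\in\fB$. Let $c'$ be the column with entries $c_i$. Then $R(\lambda)=\ell(\lambda-Q)^{-1}c'$. Moreover $\sum_ic_i^*c_i$ is the mean of $R^*R$ over the circle, so $\|c'\|\leq\delta$. Take $b:=\delta^{1/2}\ell$ and $c:=\delta^{-1/2}c'$.
\end{proof}

\begin{prop}
\label{stable}
Let $\fB$, $S$, and $L$ be as in Lemma \ref{runge}, and let $\epsilon>0$. Then there are $d\geq1$, points $w_1,\ldots,w_d\in L$, and an algebraic $X\in\cM_{1+d}(\fB)$ such that
\[
\|X-\diag(S,w_1,\ldots,w_d)\|<\epsilon.
\]
\end{prop}

\begin{proof}
Take a grid of mesh $\rho:=\epsilon/6$, and let $\Delta_1,\ldots,\Delta_n$ be its closed squares that meet $L$. The interior $\Omega$ of their union contains $L$. For $\delta>0$, let $R$ be given by Lemma \ref{runge}, with $\Pi$ the union of the interiors of the squares. Apply Lemma \ref{localize} to $R-R(\infty)$ with the bound $2\delta$, apply Lemma \ref{realize} to each piece with radius $2\rho$, and take direct sums. This gives
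\[
R(\lambda)=R(\infty)+b(\lambda-Q)^{-1}c,\qquad Q=Q_1\oplus\cdots\oplus Q_n\in\cM_d(\bC),
\]
where $\|b\|,\|c\|\leq2\sqrt{n\rho\delta}$ and $Q_k$ is within $2\rho$ of the centre of $\Delta_k$. In particular, $Q$ is within $3\rho$ of a matrix $\diag(w_1,\ldots,w_d)$ with entries in $L$. Put
\[
X:=\begin{bmatrix}S+R(\infty)&b\\c&Q\end{bmatrix}.
\]
Then $\|X-\diag(S,w_1,\ldots,w_d)\|\leq3\rho+\delta+2\sqrt{n\rho\delta}$. Since $n$ and $\rho$ do not depend on $\delta$, this is less than $\epsilon$ when $\delta$ is small.

As $Q$ is a scalar matrix, $\lambda-Q$ has a rational inverse. Its Schur complement in $\lambda-X$ is $\lambda-S-R(\lambda)$, which is invertible in $\fB(\lambda)$. Hence there is a non-zero scalar polynomial $q$ such that $q(\lambda)(\lambda-X)^{-1}$ is a polynomial. Integrating over a large circle gives $q(X)=0$.
\end{proof}

\section{Purely Infinite C$^*$-Algebras}
\label{sec:pi}

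In this section we will prove the distance formula. We will use the following standard facts about a simple, purely infinite C$^*$-algebra $\fA$ and non-zero projections $E,P\in\fA$ (see \cite{Cu}, \cite{Zh}, \cite{BP}, and Chapter V of \cite{Da}).
\begin{itemize}
\item[(a)] The corner $E\fA E$ is simple and purely infinite. For every $d$, the projection $P$ dominates $d$ pairwise orthogonal projections equivalent to $E$.
\item[(b)] $\fA$ has real rank zero. In particular, it has an approximate unit of projections. Also, if $\gamma>0$ and the spectrum of $EX^*XE$ in $E\fA E$ meets $[0,\gamma^2)$, then $\|XE'\|<\gamma$ for some non-zero projection $E'\leq E$.
\item[(c)] An invertible element of $E\fA E$ lies in $(E\fA E)_0^{-1}$ if and only if its class in $K_1(\fA)$ is zero.
\end{itemize}
We will also use that the nilpotent elements of $E\fA E$ have dense linear span (Theorem 2.10 in \cite{Sk1}). Until Theorem \ref{main}, $\fA$ is unital, simple, and purely infinite.

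The first lemma, a familiar consequence of pure infiniteness, plays the role of choosing a vector orthogonal to finitely many others.

\begin{lem}
\label{orthogonal}
Let $P_1,\ldots,P_n\in\fA$ be non-zero projections, let $\mathcal X\subseteq\fA$ be compact, and let $\eta>0$. There are non-zero projections $P_j'\leq P_j$ such that $\|P_i'XP_j'\|<\eta$ for all $X\in\mathcal X$ and $i\neq j$.
\end{lem}

\begin{proof}
Such estimates pass to subprojections. By compactness and iteration, it is enough to treat one $X$ and the pair $(i,j)=(1,2)$. Let $Y:=P_1XP_2$. If $Y^*Y$ is not invertible in $P_2\fA P_2$, take $P_1':=P_1$ and use (b) to choose $P_2'$.

Otherwise, choose a projection $Q$ with $0\neq Q\leq P_2$ and $Q\neq P_2$. In a faithful representation, $Y$ is bounded below on the range of $P_2$. Hence the range of $YQ$ is closed and is properly contained in that of $Y$. Its range projection $F:=YQ(QY^*YQ)^{-1}QY^*$ belongs to $\fA$, and $F\leq P_1$ with $F\neq P_1$. Take $P_1':=P_1-F$ and $P_2':=Q$.
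\end{proof}

As in the Hilbert space theory (see \cite{AFV} and \cite{AM}), we next perturb $T$ to a triangular form with normal corners. The size of this perturbation is what determines the constant in the distance formula.

\begin{lem}
\label{eigen}
Let $T\in\fA$, and let $z_1,\ldots,z_n\in\bC$ (not necessarily distinct) satisfy $\mu(z_k-T)<\gamma$ for all $k$. There are $T_1\in\fA$ and pairwise orthogonal, non-zero projections $P_1,\ldots,P_n,Q_1,\ldots,Q_n$ such that
\[
\|T-T_1\|<\gamma,\qquad T_1P_k=z_kP_k,\qquad Q_kT_1=z_kQ_k.
\]
\end{lem}

\begin{proof}
By (b), there are $\gamma_0<\gamma$ and non-zero projections $P_k,Q_k$ with $\|(T-z_k)P_k\|<\gamma_0$ and $\|Q_k(T-z_k)\|<\gamma_0$. Apply Lemma \ref{orthogonal} to these $2n$ projections with $\mathcal X=\{1,T,T^*,T^*T,TT^*\}$ and a small $\eta$. The resulting projections are almost orthogonal, so they can be made pairwise orthogonal by a perturbation of size $o(1)$ as $\eta\to0$. We keep the names $P_k,Q_k$ for the perturbed projections, and put
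\[
P:=\sum_kP_k,\quad Q:=\sum_kQ_k,\quad C:=\sum_k(T-z_k)P_k,\quad D:=\sum_kQ_k(T-z_k).
\]
With respect to the $P_k$, the diagonal entries of $C^*C$ have norm at most $\gamma_0^2+o(1)$ and the other entries have norm $o(1)$. Hence $\|C\|\leq\gamma_0+o(1)$. Likewise $\|D\|\leq\gamma_0+o(1)$, and $\|QTP\|=o(1)$. Define
\[
T_1:=T-(1-Q)C-D(1-P)-QTP.
\]
Since $QC=DP=QTP$, we have $T_1P=TP-C=\sum_kz_kP_k$ and $QT_1=QT-D=\sum_kz_kQ_k$. Finally, $(1-Q)C\in(1-Q)\fA P$ and $D(1-P)\in Q\fA(1-P)$, so
\[
\|T-T_1\|\leq\max\{\|C\|,\|D\|\}+\|QTP\|<\gamma
\]
when $\eta$ is small.
\end{proof}

\begin{nota}
Let $v\in\fA$ be a non-unitary isometry, so that $\sigma(v+v^*)=[-2,2]$. Put $H:=\varphi(v+v^*)$, where $\varphi$ maps $[-2,2]$ continuously onto the closed unit disk. Then $H$ is normal and its spectrum is that disk. By real rank zero, $H$ is a limit of normal elements with finite spectrum. Given $z_1,\ldots,z_n\in\bC$ and $r>0$, put
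\[
M_r:=\diag(z_1+rH,\ldots,z_n+rH),\qquad L_r:=\sigma(M_r)=\bigcup_{k=1}^n\{|\lambda-z_k|\leq r\}.
\]
We call $V\in\cM_{1,n}(\fA)$ an \emph{isometric row} if $V^*V$ is the unit of $\cM_n(\fA)$. In that case $X\mapsto VXV^*$ identifies $\cM_n(\fA)$ with the corner of $\fA$ under $VV^*$.
\end{nota}

The next lemma couples the left and right eigenspaces so as to split off a normal direct summand. The spectrum of this summand will contain the spectrum of what remains.

\begin{lem}
\label{split}
Let $T\in\fA$, and let $P_1,\ldots,P_n,Q_1,\ldots,Q_n$ be pairwise orthogonal, non-zero projections with $TP_k=z_kP_k$ and $Q_kT=z_kQ_k$. Let $r>0$, and suppose that $\lambda-T\in\fA_0^{-1}$ whenever $\min_k|\lambda-z_k|\geq r$. Then there are $s>r$, an isometric row $V\in\cM_{1,n}(\fA)$ with $E:=1-VV^*\neq0$, and $S\in E\fA E$ such that
\begin{enumerate}
\item $T$ is within $3r$ of an operator similar to $VM_sV^*+S$, and
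\item $\lambda-S\in(E\fA E)_0^{-1}$ for all $\lambda\notin L_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $t\in(0,1]$ with $t\|T\|\leq r$, then choose $\theta>0$ with $\theta(1+t^{-1})\leq r$. Put $s:=r+\theta$ and $Z:=\diag(z_1,\ldots,z_n)$.

Apply Lemma \ref{orthogonal} to the $2n$ projections and the compact set $\{(\lambda-T)^{-1}\mid\lambda\in\partial L_r\}$. By (a), there are isometries $v_k$ and $w_k$ whose range projections lie strictly under the resulting subprojections of $P_k$ and $Q_k$. Let $V:=(v_1,\ldots,v_n)$ and $W:=(w_1,\ldots,w_n)$. If $\eta$ in Lemma \ref{orthogonal} is small enough, then
\[
G(\lambda):=(\lambda-Z)V^*(\lambda-T)^{-1}W(\lambda-Z)
\]
has norm less than $\theta$ on $\partial L_r$.

We have $TV=VZ$ and $W^*T=ZW^*$. Decompose $\fA$ with respect to the non-zero projections $VV^*$, $1-VV^*-WW^*$, and $WW^*$, and identify the first and last corners with $\cM_n(\fA)$. Then
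\[
T=\begin{bmatrix}Z&X&Y\\0&T_0&X'\\0&0&Z\end{bmatrix}.
\]
Suppose $\min_k|\lambda-z_k|\geq r$. Since $\lambda-T$ and $\lambda-Z$ are invertible with trivial $K_1$-class, so is $\lambda-T_0$. Computing the upper right entry of $(\lambda-T)^{-1}$ gives
\[
G(\lambda)=Y+X(\lambda-T_0)^{-1}X'.
\]
This function is also holomorphic at $\infty$, so $\|G(\lambda)\|<\theta$ for all $\lambda\notin L_r$ by the maximum principle.

Define
\[
\widetilde T:=\begin{bmatrix}M_s&X&Y+t^{-1}(M_s-M_r)\\0&T_0&X'\\0&-tX&M_r-tY\end{bmatrix},\qquad
U:=\begin{bmatrix}1&0&t^{-1}\\0&1&0\\0&0&1\end{bmatrix},
\]
and let $S\in E\fA E$ be the lower right $2\times2$ block of $\widetilde T$. Then
\[
\|\widetilde T-T\|\leq s+t^{-1}\theta+t\|T\|\leq3r.
\]
The first row of $U\widetilde T$ is $(M_s,0,t^{-1}M_s)$, so $U\widetilde T=(M_s\oplus S)U$. This proves (1).

Let $\lambda\notin L_s$. The Schur complement of $\lambda-T_0$ in $\lambda-S$ is $\lambda-M_r+tG(\lambda)$. Since $\|(\lambda-M_r)^{-1}\|<\theta^{-1}$, this complement is invertible and has the same $K_1$-class as $\lambda-M_r$. That class is zero, because $\|rH\|<|\lambda-z_k|$ for each $k$. Hence $\lambda-S$ is invertible with trivial $K_1$-class, and (c) gives (2).
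\end{proof}

To pass from algebraic operators to Theorem \ref{normal}, we need one more approximation.

\begin{lem}
\label{diagonalize}
In a unital C$^*$-algebra of real rank zero, every algebraic element is a limit of elements similar to normal elements with finite spectrum.
\end{lem}

\begin{proof}
We first prove the following by induction on $n$. For each $\epsilon>0$ there is a $\delta\in(0,1]$ such that, in any such algebra, a contraction $X$ with $\|X^n\|\leq\delta$ is within $\epsilon$ of an element that is strictly upper triangular with respect to $n$ (possibly zero) projections with sum $1$.

The case $n=1$ is clear. For $n>1$, let $Y:=X^{n-1}$, and choose a positive $A$ with finite spectrum and $\|A-YY^*\|\leq\delta^2$. Let $P$ be the spectral projection of $A$ for $(\delta,\infty)$. Then
\[
\|XP\|^2\leq\delta^{-1}\|XAX^*\|\leq2\delta,\qquad\|(1-P)Y\|^2\leq2\delta.
\]
Thus $X_1:=(1-P)X(1-P)$ satisfies
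\[
\|X_1^{n-1}\|\leq\|(1-P)Y\|+(n-1)\|XP\|\leq n\sqrt{2\delta}.
\]
Since $X=XP+PX(1-P)+X_1$, the inductive hypothesis applied to $X_1$ in the corner under $1-P$ completes the induction.

Now let $X$ be algebraic, with Riesz idempotents $e_j$. Conjugation by $(\sum_je_j^*e_j)^{1/2}$ turns each $e_j$ into a projection. So $X$ is similar to a finite direct sum of operators of the form scalar plus nilpotent. By the first part, this sum is a limit of block upper triangular operators with scalar diagonal blocks, and we may perturb the scalars to be distinct. Such an operator is annihilated by a polynomial with simple roots. The same conjugation, applied to its Riesz idempotents, makes it normal.
\end{proof}

\begin{lem}
\label{absorb}
Suppose that every component of $L_s$ meets $\Sigma$. Let $V\in\cM_{1,2n}(\fA)$ be an isometric row with $E:=1-VV^*\neq0$, and let $S\in E\fA E$ satisfy $\lambda-S\in(E\fA E)_0^{-1}$ for all $\lambda\notin L_s$. Then
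\[
V(M_s\oplus M_s)V^*+S\in\overline{\Alg_\Sigma(\fA)}.
\]
\end{lem}

\begin{proof}
Write $V=(V_1,V_2)$ with $V_i\in\cM_{1,n}(\fA)$. Let $\fA_1$ be the corner under $E+V_2V_2^*$, and put $S_1:=S+V_2M_sV_2^*\in\fA_1$.

We claim that $S_1$ is a limit of algebraic elements of $\fA_1$. Given $\epsilon>0$, take $w_1,\ldots,w_d$ and $X$ from Proposition \ref{stable} for $\fB=E\fA E$ and $L=L_s$. In the corner under $V_2V_2^*$, choose a normal $N$ with finite spectrum within $\epsilon$ of $V_2M_sV_2^*$. Each $w_j$ is within $\epsilon$ of an eigenvalue of $N$. By (a), there are pairwise orthogonal projections $E_1,\ldots,E_d$ equivalent to $E$, with $E_j$ under the spectral projection for that eigenvalue. Then $S_1$ is within $2\epsilon$ of
\[
\Big(S+\sum_jw_jE_j\Big)\oplus N\Big(V_2V_2^*-\sum_jE_j\Big).
\]
The corner under $E+\sum_jE_j$ is isomorphic to $\cM_{1+d}(E\fA E)$, with the first summand corresponding to $\diag(S,w_1,\ldots,w_d)$. Replacing that summand by $X$ gives an algebraic element within $3\epsilon$ of $S_1$. This proves the claim.

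Let $\rho>0$. The spectrum of $S_1$ in $\fA_1$ is $L_s$. By the claim, Lemma \ref{diagonalize}, and upper semicontinuity of the spectrum, there is an $S_2\in\fA_1$ within $\rho$ of $S_1$ that is similar in $\fA_1$ to a normal $N_2$ whose spectrum is a finite subset of $L_{s+\rho}$. The operator in the statement is within $\rho$ of $V_1M_{s+\rho}V_1^*+S_2$, which is similar to the normal operator
\[
N_3:=V_1M_{s+\rho}V_1^*+N_2.
\]

The spectrum $L_{s+\rho}$ of $N_3$ has finitely many components. Each component $C$ contains a component of $L_s$, and hence a point $c\in\Sigma$. The part $N_C$ of $N_3$ corresponding to $C$ is a direct sum of scalars in $C$ and copies of operators $z_k+(s+\rho)H$ with spectrum in $C$. So for $\lambda\notin C$, the element $\lambda-N_C$ lies in the identity component of the invertible group of its corner. By Theorem \ref{normal}, $N_C-c$ is a limit of nilpotent elements of that corner. Thus $N_3\in\overline{\Alg_\Sigma(\fA)}$. This closure is invariant under similarity and $\rho$ was arbitrary, so the result follows.
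\end{proof}

We can now prove the main theorem.

\begin{thm}
\label{main}
Let $\fA$ be a simple, purely infinite C$^*$-algebra and let $\Sigma\subseteq\bC$ be non-empty. If $\fA$ has no unit, assume that $0\in\Sigma$. Then, for every $T\in\fA$,
\[
\dist(T,\Alg_\Sigma(\fA))=\kappa_\Sigma(T),
\]
and this is also the distance from $T$ to the elements whose spectrum is a finite subset of $\Sigma$. In particular,
\[
\dist(T,\Nil(\fA))=\dist(T,\QNil(\fA))=\max\{\alpha(T),\beta(T)\}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lower}(3), it suffices to prove that $\dist(T,\Alg_\Sigma(\fA))\leq\kappa_\Sigma(T)$.

Suppose first that $\fA$ is unital. Let $\gamma>\kappa_\Sigma(T)$, let $r>0$, and put $K:=\sigma_\gamma(T)$. Every $z\in K$ satisfies $\mu(z-T)\leq\gamma$. Indeed, this follows from the definition of $K$ if $z-T$ is invertible, and from $\alpha(T)<\gamma$ if it is not.

The compact sets $\sigma_{\gamma'}(T)$ decrease to $K$ as $\gamma'$ decreases to $\gamma$. We may therefore fix $\gamma'\in(\gamma,\gamma+r)$ and $z_1,\ldots,z_n\in K$ such that the open disks of radius $r$ about the $z_k$ cover $\sigma_{\gamma'}(T)$. Apply Lemma \ref{eigen}, with the bound $\gamma'$, to the doubled list $z_1,\ldots,z_n,z_1,\ldots,z_n$. This gives $T_1$ with $\|T-T_1\|<\gamma'$.

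If $\min_k|\lambda-z_k|\geq r$, then $\lambda-T$ is invertible and $\mu(\lambda-T)>\gamma'>\alpha(T)$. Hence $\lambda-T\in\fA_0^{-1}$, and so $\lambda-T_1\in\fA_0^{-1}$. Thus Lemma \ref{split} applies to $T_1$ and the doubled list. It shows that $T_1$ is within $3r$ of an operator similar to $V(M_s\oplus M_s)V^*+S$, where $s>r$ and $V$ and $S$ are as in Lemma \ref{absorb}.

Since $K\subseteq L_s$ and each component of $L_s$ contains some $z_k\in K$, each component of $L_s$ contains a component of $K$. It therefore meets $\Sigma$ by Lemma \ref{lower}(1). Lemma \ref{absorb} now gives
\[
\dist(T,\Alg_\Sigma(\fA))\leq\gamma'+3r\leq\gamma+4r.
\]
Letting $r\to0$ and $\gamma\to\kappa_\Sigma(T)$ settles the unital case.

Now suppose that $\fA$ has no unit. Both sides of the desired inequality are $1$-Lipschitz in $T$, so by (b) we may assume that $T=PTP$ for a non-zero projection $P\in\fA$. The non-zero hereditary subalgebra $(1-P)\fA(1-P)$ contains a non-zero projection $P'$. Put $E:=P+P'$. The numbers $m(\lambda-T)$ and $m((\lambda-T)^*)$ are the same in $E\fA E$ as in the unitization of $\fA$, since in both algebras $T$ has a zero direct summand. By (c), if $\lambda-T$ lies in the identity component of the invertible group of the unitization, then $\lambda E-T\in(E\fA E)_0^{-1}$. Hence $\kappa_\Sigma(T)$ does not increase when computed in $E\fA E$. As $0\in\Sigma$, we have $\Alg_\Sigma(E\fA E)\subseteq\Alg_\Sigma(\fA)$, and the unital case completes the proof.
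\end{proof}

We record some consequences, beginning with the common extension of Theorems \ref{calkin} and \ref{normal}.

\begin{cor}
\label{closure}
For any element $T$ of a unital, simple, purely infinite C$^*$-algebra $\fA$, the following are equivalent:
\begin{enumerate}
\item $T\in\overline{\Nil(\fA)}$.
\item $T\in\overline{\QNil(\fA)}$.
\item $\sigma(T)$ is connected and contains $0$, and $\lambda-T\in\fA_0^{-1}$ whenever $\lambda-T$ is left or right invertible.
\end{enumerate}
\end{cor}

\begin{proof}
The last condition in (3) says that $\alpha(T)=0$. If $\sigma(T)$ is connected and contains $0$, then $\beta(T)=0$ by Lemma \ref{components}. Conversely, if $\beta(T)=0$, then $\sigma(T)=\bigcap_{\gamma>0}\sigma_\gamma(T)$ is a decreasing intersection of compact connected sets containing $0$. Now apply Theorem \ref{main}.
\end{proof}

A Cuntz algebra and a type III factor with separable predual have connected invertible groups. In these algebras, (3) says just that the left and right spectra of $T$ coincide, are connected, and contain $0$.

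Taking $\Sigma=\bC$ in Theorem \ref{main} gives the analogue of Voiculescu's theorem \cite{Vo}.

\begin{cor}
In a unital, simple, purely infinite C$^*$-algebra $\fA$, the distance from $T$ to the algebraic elements and the distance from $T$ to the elements with finite spectrum both equal $\alpha(T)$. They vanish if and only if every left or right invertible translate $\lambda-T$ lies in $\fA_0^{-1}$.
\end{cor}

For a normal operator $N$ we have $m(\lambda-N)=\mu(\lambda-N)=\dist(\lambda,\sigma(N))$, so the formula becomes explicit.

\begin{cor}
Let $N$ be a normal element of a unital, simple, purely infinite C$^*$-algebra $\fA$. Then $\dist(N,\Nil(\fA))$ is the infimum of those $\gamma>0$ for which $\{\lambda\mid\dist(\lambda,\sigma(N))\leq\gamma\}$ is connected, contains $0$, and contains every $\lambda$ with $\lambda-N\notin\fA_0^{-1}$.
\end{cor}

For example, if $A$ is positive and $g$ is the length of the longest gap in its spectrum (zero if there is none), then $\dist(A,\Nil(\fA))=\max\{\min\sigma(A),g/2\}$. So in these algebras the lower bound in Lemma 2.2 of \cite{Sk1} is an equality. The case of a projection is Theorem 2.13 of \cite{Sk1}.

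\section{C$^*$-Algebras Satisfying the Distance Formula}
\label{sec:converse}

In this section we will show that simplicity and pure infiniteness can be recovered from \eqref{formula}, apart from one possible class of non-exact algebras. We need the following result of R\o rdam (Proposition 3.2 and Lemma 3.5 in \cite{Ro}). In a unital, simple, finite C$^*$-algebra, every non-invertible element is a limit of products $UY$, where $U$ is unitary and $YB=BY=0$ for some non-zero positive $B$.

\begin{thm}
\label{converse}
Let $\fA$ be a unital, infinite dimensional C$^*$-algebra in which \eqref{formula} holds for every $T$. Then $\fA$ is simple, has no tracial state, and either is purely infinite or has stable rank one.
\end{thm}

\begin{proof}
If $B$ is a non-invertible positive element of norm one, then $\{0,1\}\subseteq\sigma(1-B)\subseteq[0,1]$. So \eqref{formula} gives
\begin{equation}
\label{half}
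\dist(1-B,\Nil(\fA))\leq\tfrac12.
\end{equation}
A proper, non-zero, closed ideal would contain such a $B$, and passing to the quotient would show that this distance is at least $1$. Hence $\fA$ is simple.

Since $\fA$ is not a matrix algebra, each non-zero hereditary subalgebra is infinite dimensional. It therefore contains arbitrarily many pairwise orthogonal positive elements of norm one. If $\tau$ were a tracial state, one of any three such elements would satisfy $\tau(1-B)\geq2/3$. But $\tau$ vanishes on nilpotent elements, as they are similar to elements of arbitrarily small norm. This contradicts \eqref{half}.

We claim that if $YB=BY=0$ for a non-zero positive $B$, then $Y\in\overline{\fA^{-1}}$. We may assume $\|Y\|\leq1$ and $\|B\|=1$. Let $\{z_1,\ldots,z_n\}$ be an $\epsilon$-dense subset of the closed unit disk. Choose pairwise orthogonal positive elements $B_1,\ldots,B_n\in\overline{B\fA B}$ of norm one, and put $T:=Y+\sum_jz_jB_j$. Then $\|T\|\leq1$. Both $(T-z_j)B_j^k$ and $B_j^k(T-z_j)$ tend to zero as $k\to\infty$, so $\mu(z_j-T)=0$. Hence $\mu(\lambda-T)\leq\epsilon$ for $|\lambda|\leq1$, while $\lambda-T\in\fA_0^{-1}$ for $|\lambda|>1$. Thus $\alpha(T)\leq\epsilon$, and $\beta(T)\leq\epsilon$ by Lemma \ref{components}. Nilpotent elements lie in $\overline{\fA^{-1}}$, so \eqref{formula} gives $\dist(T,\fA^{-1})\leq\epsilon$. Finally, $Y=\lim_kT(1-B^{1/k})$, and each $1-B^{1/k}$ is a contraction in $\overline{\fA^{-1}}$. So $\dist(Y,\fA^{-1})\leq\epsilon$, which proves the claim.

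If $\fA$ is finite, the claim and R\o rdam's result show that $\fA$ has stable rank one.

If $\fA$ is infinite, it contains isometries $s_1,s_2,s_3$ with pairwise orthogonal ranges (Theorem V.5.1 in \cite{Da}). Let $A$ be positive of norm one, and put
\[
B:=s_3As_3^*,\qquad G:=(1-2B)_+,\qquad Y:=s_1G.
\]
The non-zero element $(2B-1)_+$ annihilates $Y$ on both sides. By the claim, there is an invertible $X$ with $\|X-Y\|<1/2$. Write $X=U|X|$ with $U$ unitary, and let $w:=U^*s_2$. Since $Y^*s_2=0$, we have $\|Xw\|=\|X^*s_2\|<1/2$, and so $\|Gw\|=\|Yw\|<1$. As $2w^*Bw\geq1-w^*Gw$, the element $w^*Bw$ is invertible. Thus $C^*AC=1$ for some $C\in\fA$, and $\fA$ is purely infinite.
\end{proof}

\begin{cor}
Let $\fA$ be a unital, infinite dimensional C$^*$-algebra that is exact or is not stably finite. Then \eqref{formula} holds for every $T\in\fA$ if and only if $\fA$ is simple and purely infinite.
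\end{cor}

\begin{proof}
Stable rank one implies stable finiteness, and a unital, stably finite, exact C$^*$-algebra has a tracial state by \cite{BH} and \cite{Haa}. The result follows from Theorems \ref{main} and \ref{converse}.
\end{proof}

The only unital, infinite dimensional case left undecided is that of a simple C$^*$-algebra with stable rank one and no tracial state. Such an algebra would carry a quasitrace that is not a trace.

\end{document}
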